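\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WNL}{\mathrm{paraWNL}}
\newcommand{\TS}{\mathrm{N}[f\,\mathrm{poly},f\log]}
\newcommand{\AGEN}{p\text{-}\textsc{agen}}
\newcommand{\LCS}{p_{\mathrm{strings}}\text{-}\textsc{lcs}}

\title{Direct Proofs of Two Completeness Results\\
  for Parameterized Space Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Stockhusen and Tantau showed that two natural problems are complete
  for parameterized space classes: the longest common subsequence
  problem, parameterized by the number of strings, for $\TS$ (today
  called XNLP), and the associative generability problem,
  parameterized by the number of generators, for $\WNL$. Both proofs
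  pass through several intermediate problems. We give short proofs of
  both theorems that start at the machine definitions of the classes
  and use no earlier hardness result. For the first problem, all
  strings are read off a computation table by a single rule, and
  correctness comes down to a count of letters. For the second, we
  write down an explicit semigroup of partial maps.
\end{abstract}

\section{Introduction}

Some parameterized problems are best classified by the memory needed
to solve them. The standard example is the longest common subsequence
problem (\textsc{lcs}) with the number of strings as parameter. It was
long known to be hard for every level of the W-hierarchy~\cite{BDFW95}
when Stockhusen and Tantau~\cite{ST13} proved it complete for $\TS$,
the class of problems that nondeterministic machines solve in time
$f(k)\,n^{O(1)}$ and, simultaneously, space $f(k)\log n$. The class
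has since acquired many complete problems~\cite{BGNS21}, and the
completeness of \textsc{lcs} ties the memory consumption of its
dynamic program to that of algorithms on path
decompositions~\cite{PW18}. The other main result of~\cite{ST13}
places the associative generability problem in a class of bounded
nondeterminism.

\paragraph{Our Contributions.}

We reprove both results \cite[Theorems 3.4 and 4.8]{ST13}, for the
same problems and under the same para-L-reductions.

For associative generability (Theorem~\ref{thm:agen}), the original
proof uses a general theorem on union problems and then two further
reductions, each of which builds a semigroup from a string rewriting
system. We use one semigroup of partial maps. Associativity is then
automatic, and the size bound follows from a single identity.

For \textsc{lcs} (Theorem~\ref{thm:lcs}), the original proof moves
from Turing machines with compressed tapes to cellular automata, makes
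these acyclic and then sequential, builds the strings by seven
insertion rules, and extracts a computation by induction along a
common subsequence. We let a letter be a way of passing one local test
in the computation table, and we list the possible values of each
table entry once upwards and once downwards. Then a common subsequence
contains no letter twice and no two letters that contradict each
other. Any common subsequence with as many letters as there are tests
is therefore an accepting table. In particular, we need neither
gadgets nor an argument to control the order in which the letters are
chosen.

\paragraph{Related Work.}

The journal version of~\cite{ST13} is due to Elberfeld, Stockhusen,
and Tantau~\cite{EST15}. Before that, Guillemot~\cite{Gui11} had shown
that \textsc{lcs} is equivalent under fpt-reductions to a time- and
space-bounded halting problem. His route leads through a grid labeling
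problem and the longest compatible sequence problem; it uses separate
strings for selecting labels and for comparing them, and a final step
that fills in missing letters.\footnote{This outline of the steps
  in~\cite{Gui11} is from memory. No proof below depends on it.} In
our reduction one family of strings does all three jobs.

The ingredients of our proofs have earlier sources. Computation tables
go back to Cook~\cite{Cook71}, and cutting the tape into blocks of
logarithmic length is a standard device that is also used
in~\cite{ST13}. Listing symbols in two opposite orders is the basic
tool of \cite{BDFW95,Gui11,ST13}. The closest construction to ours is
the four-string NL-hardness proof that serves as a warm-up
in~\cite{ST13}; it, too, separates odd from even layers. Counting
pairwise consistent local assignments is the idea of Feige et
al.~\cite{FGLSS96}, and Jiang and Li~\cite{JL95} express pairwise
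compatibility by common subsequences, using two strings for each
vertex of a graph.

For generability, Elberfeld, Stockhusen, and Tantau~\cite{EST12}
showed that the class $\WNL$ is captured by reachability with few edge
colors; we include the short argument. Our maps defined at a single
point form the semigroup of Jones, Lien, and Laaser~\cite{JLL76}, see
also~\cite{Fle22}. Letting one generator stand for a list whose items
are addressed by powers of a counter element is an idea
of~\cite{ST13}. Our contribution is the two constructions that combine
these ideas and make the intermediate steps unnecessary.

\paragraph{Organisation of This Paper.}

Section~\ref{sec:classes} fixes the definitions.
Section~\ref{sec:agen} treats generability and Section~\ref{sec:lcs}
treats \textsc{lcs}. These two sections are independent of each other.

\section{Parameterized Space Classes}
\label{sec:classes}

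A \emph{parameterized problem} $(Q,\kappa)$ consists of a language $Q$
and a logspace-computable map $\kappa$ from words to natural numbers.
For an input $x$ we write $n=|x|$, $\lambda=\lceil\log_2(n+2)\rceil$,
and $f_x=f(\kappa(x))$. The letters $f$ and $g$ always denote
computable functions with positive integer values. A
\emph{para-L-reduction} is a many-one reduction that runs in space
$g_x+O(\lambda)$ and outputs an instance whose parameter is at
most~$g_x$. Completeness refers to these reductions.

Call a number, or the size of a set, \emph{small} if it is at most
$g_x\cdot(n+2)^{O(1)}$ for some~$g$. A product of constantly many
small numbers is small. A para-L-reduction can compute $f_x$, and it
can run constantly many nested loops over small ranges.

Machines have a read-only input tape and one work tape. Merging
several work tapes multiplies the space by a constant and the time by
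a factor linear in the space, so this convention affects neither of
the following classes.

\begin{definition}
  A problem $(Q,\kappa)$ lies in $\WNL$ if there are a
  nondeterministic logspace machine~$M$, a computable map $\pi$ from
  numbers to words, and a function~$f$ such that $x\in Q$ if, and only
  if, $M$ accepts $(x,\pi(\kappa(x)),b)$ for some \emph{certificate}
  $b\in\{0,1\}^{f_x\lambda}$.
\end{definition}

The certificate is part of the input of $M$ and may be read
repeatedly. Allowing shorter certificates as well gives the same
class, since they can be padded.

\begin{definition}
  A problem $(Q,\kappa)$ lies in $\TS$ if, for some~$f$, one
  nondeterministic machine accepts $Q$ in time $f_x\cdot(n+2)^{O(1)}$
  and space $f_x\cdot O(\lambda)$.
\end{definition}

\section{A Complete Problem for Bounded Nondeterminism}
\label{sec:agen}

An instance of $\AGEN$ consists of the table of an associative
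operation on a finite set~$U$, a set $C\subseteq U$ of
\emph{candidates}, a \emph{target} $\tau\in U$, and a parameter~$k$.
We ask whether some $G\subseteq C$ with $|G|=k$ generates~$\tau$, that
is, whether $\tau$ is a product of elements of~$G$.

\begin{theorem}\label{thm:agen}
  $\AGEN$ is complete for $\WNL$.
\end{theorem}

\begin{proof}
  For containment, the certificate names $k$ candidates. The machine
  checks that they are distinct and that the table is associative. It
  then guesses a product of the named candidates from left to right,
  storing only the current value, and accepts if this value
  is~$\tau$.

  For hardness, let $(Q,\kappa)\in\WNL$ via $M$, $\pi$, and~$f$. Fix an
  input $x$ and let $k=f_x$.

  \medskip\emph{The configuration graph.}
  Cut the certificate into $k$ blocks of $\lambda$ bits, and count all
  input positions outside the certificate as belonging to block~$1$. A
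  \emph{color} is a pair $(i,z)$ with $1\le i\le k$ and
  $z\in\{0,1\}^\lambda$; it stands for ``block $i$ is~$z$.'' The
  configurations of $M$ (state, head positions, work tape) form a
  small set that does not depend on the certificate. We may assume
  that exactly one of them, $t$, is accepting.

  Draw an edge of color $(i,z)$ from configuration $u$ to
  configuration $v$ if the input head of $u$ is in block~$i$ and $M$
  can step from $u$ to $v$ when that block is~$z$. Parallel edges are
  allowed. Add new vertices $s=s_0,s_1,\dots,s_{k-1}$, let $s_k$ be
  the initial configuration, and for every color $(i,z)$ draw an edge
  of that color from $s_{i-1}$ to~$s_i$.

  Every walk from $s$ to $t$ uses a color of each of the $k$ blocks.
  If it uses at most $k$ colors, these are therefore
  $(1,z_1),\dots,(k,z_k)$ for some $z_1,\dots,z_k$, and from $s_k$
  onwards the walk is an accepting computation for the certificate
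  $z_1\dots z_k$. Conversely, every accepting computation gives such a
  walk. Hence
  \begin{equation}\label{eq:walk}
    x\in Q \iff \text{some walk from $s$ to $t$ uses at most $k$
      colors,}
  \end{equation}
  and such a walk uses exactly $k$ colors.

  \medskip\emph{Construction of the semigroup.}
  Let $V$ be the vertex set and $e_1,\dots,e_{m-1}$ the edges. We work
  with partial maps on the set $P=(V\times\mathbb Z_m)\cup\{*\}$,
  composed from left to right. Think of $(u,j)$ as a token on vertex
  $u$ together with a counter showing~$j$. Define the following maps,
  each undefined wherever no value is given:
  \begin{align*}
    \varepsilon&\colon\ *\mapsto(s,0),\\
    \tau&\colon\ *\mapsto(t,0),\\
    \rho&\colon\ *\mapsto *,\quad (u,j)\mapsto(u,j+1),\\
    \sigma_c&\colon\ (u,j)\mapsto(v,0)
      \quad\text{if $j\neq0$ and $e_j$ leads from $u$ to $v$ and has
      color $c$.}
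  \end{align*}
  The candidates are $\varepsilon$, $\rho$, and the $\sigma_c$ for all
  colors~$c$. They are distinct, as every color occurs on an edge. The
  target is $\tau$ and the parameter is $k+2$.

  Let $A$ consist of the maps $\rho^i$ and $\rho^i\sigma_c\rho^j$ for
  $0\le i,j<m$ and all colors~$c$. Let $B$ consist of all partial maps
  on $P$ that are defined at no more than one point. The universe is
  \[
    U=A\cup AB, \qquad\text{where }
    AB=\{\alpha\beta\mid\alpha\in A,\ \beta\in B\}.
  \]
  It is small. Since $\rho^0=\rho^m$ is the identity, $U$ contains $B$,
  and so it contains the target and all candidates.

  \begin{claim}
    $U$ is closed under composition.
  \end{claim}

  Every element of $U$ is a product of $\rho$'s, $\sigma_c$'s, and
  elements of~$B$, so it suffices to multiply on the right by one of
  these. We have $B\gamma\subseteq B$ for every partial map~$\gamma$,
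  which settles all products with left factor in~$AB$. Also,
  $A\rho\subseteq A$, $AB\subseteq U$, and $\rho^i\sigma_d\in A$. Only
  the products $\rho^i\sigma_c\rho^j\sigma_d$ remain. All values of
  $\sigma_c$ lie in $V\times\{0\}$. The restriction $\beta$ of
  $\rho^j\sigma_d$ to this set can be defined at $(u,0)$ only if
  $j\ne0$ and $u$ is the tail of~$e_j$. Thus $\beta\in B$ and
  \[
    \rho^i\sigma_c\,\rho^j\sigma_d=\rho^i\sigma_c\,\beta\in AB,
  \]
  which proves the claim.

  Composition is associative, so we have an instance of $\AGEN$. To
  compute it, name each element of $U$ by the constantly many indices
  in its description. A named map can be evaluated at a point in space
  $g_x+O(\lambda)$, and two maps can be compared by looping over~$P$.
  Represent each element by its least name, and find each entry of the
  multiplication table by looping over all names. This is a
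  para-L-reduction.

  \medskip\emph{Correctness: First direction.}
  If $x\in Q$, take a walk $e_{j_1},\dots,e_{j_r}$ as
  in~\eqref{eq:walk}, with colors $c_1,\dots,c_r$. Then
  $\tau=\varepsilon\,\rho^{j_1}\sigma_{c_1}\cdots
  \rho^{j_r}\sigma_{c_r}$, and exactly $k+2$ different candidates occur
  in this product.

  \medskip\emph{Correctness: Second direction.}
  Suppose that $\tau$ is a product in which at most $k+2$ different
  candidates occur, and follow the point $*$ through the factors. Only
  $\varepsilon$ moves it, namely to $(s,0)$. This is not yet $(t,0)$,
  and the only candidate defined there is~$\rho$. So $\varepsilon$ and
  $\rho$ both occur, and at most $k$ of the $\sigma_c$ do. The token
  gets from $s$ to $t$, and it changes its vertex only when some
  $\sigma_c$ moves it along an edge of color~$c$. By~\eqref{eq:walk} we
  have $x\in Q$.
\end{proof}

\section{A Complete Problem for a Time--Space Class}
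\label{sec:lcs}

An instance of $\LCS$ consists of a nonempty set $S$ of strings, over
an alphabet that is part of the input, and a number~$l$. The parameter
is~$|S|$. We ask whether some string of length $l$ is a subsequence of
every string in~$S$.

\begin{theorem}\label{thm:lcs}
  $\LCS$ is complete for $\TS$.
\end{theorem}

\begin{proof}
  For containment, reject if $l$ exceeds the length of some string.
  Otherwise guess $l$ letters one at a time. After each guess, advance
  a pointer in every string past the next occurrence of that letter,
  and reject if there is none. This takes polynomial time and space
  $O(|S|\cdot\lambda)$.

  For hardness, let $(Q,\kappa)\in\TS$ via~$M$ and fix an input~$x$.
  Compute a small $T\ge1$ and a number $k\ge1$, depending only on
  $\kappa(x)$, such that $M$ needs at most $T$ steps and $k\lambda$
  work tape cells on~$x$. We let accepting configurations step to
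  themselves, so we may ask for acceptance after exactly $T$ steps.

  \medskip\emph{The computation table.}
  Cut the $k\lambda$ cells into $k$ blocks of length~$\lambda$. A
  \emph{control} consists of a state of $M$, a position of the input
  head, and a position of the work head among the $k\lambda$ cells.
  The tape alphabet of $M$ is fixed, so the controls and the possible
  block contents together form a small set. We identify it with
  $\{1,\dots,N\}$ and call its elements \emph{values}.

  A computation is a table of values with rows $0,\dots,T$ and columns
  $0,\dots,k$: entry $(r,0)$ is the control after $r$ steps, and entry
  $(r,j)$ for $j\geq1$ is the content of block $j$ at that time. For
  every step $r\in\{1,\dots,T\}$ and block $j\in\{1,\dots,k\}$ there is
  a \emph{test} $(r,j)$, which examines the four entries
  \[
    (r-1,0),\quad (r-1,j),\quad (r,0),\quad (r,j).
  \]
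  Values $p,a,q,b$ for these entries \emph{pass} the test if $p$ and
  $q$ are controls, $a$ and $b$ are block contents, and the following
  holds:
  \begin{enumerate}
  \item If the work head of $p$ is in block~$j$, then one step of $M$
    on input $x$ can turn $p$ and $a$ into $q$ and~$b$. Otherwise,
    $a=b$.
  \item If $r=1$, then $p$ is the initial control and $a$ is blank. If
    $r=T$, then the state in $q$ is accepting.
  \end{enumerate}
  A step reads and writes only the block in which the work head
  starts; a move into another block is recorded in the control. So a
  table passes all $kT$ tests if, and only if, it is an accepting
  computation.

  \medskip\emph{Construction of the strings.}
  The letters are the tuples $(r,j,p,a,q,b)$ such that $p,a,q,b$ pass
  test $(r,j)$. Such a letter \emph{belongs} to step $r$ and to test
  $(r,j)$, and it \emph{claims} the values $p,a,q,b$ for the four
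  entries of that test. For an entry $(r,i)$ and a value~$v$, define
  the word $w(r,i,v)$ by this rule:
  \begin{quote}
    List the letters of steps $r$ and $r+1$ in lexicographic order,
    leaving out those that claim a value other than $v$ for entry
    $(r,i)$.
  \end{quote}
  (Steps $0$ and $T+1$ have no letters.) For each column
  $i\in\{0,\dots,k\}$ and each parity $e\in\{0,1\}$, the set $S$
  contains the two strings
  \begin{align*}
    X_{i,e}&=\prod_{r\equiv e\ (\mathrm{mod}\ 2)}
       w(r,i,1)\,w(r,i,2)\cdots w(r,i,N),\\
    Y_{i,e}&=\prod_{r\equiv e\ (\mathrm{mod}\ 2)}
       w(r,i,N)\cdots w(r,i,2)\,w(r,i,1),
  \end{align*}
  where the products are concatenations over rows
  $r\in\{0,\dots,T\}$ in increasing order. Let $l=kT$. We have
  $|S|\le 4k+4$. The strings are printed by nested loops over $i$, $e$,
  $r$, $v$, and all tuples; deciding whether a tuple is a letter takes
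  one lookup in $x$ and an inspection of two blocks. This is a
  para-L-reduction.

  \medskip\emph{Correctness: First direction.}
  Take an accepting table. For $1\le r\le T$ let $u_r$ be the word
  formed by the $k$ letters of step $r$ whose claims are true of this
  table, in lexicographic order, and let $u_0$ and $u_{T+1}$ be empty.
  If entry $(r,i)$ has value~$v$, then $u_ru_{r+1}$ is a subsequence of
  $w(r,i,v)$. For either parity~$e$, the word $u_1u_2\cdots u_T$ is the
  concatenation of the words $u_ru_{r+1}$ over all rows $r$ of
  parity~$e$. Hence it is a subsequence of every $X_{i,e}$ and
  $Y_{i,e}$, and its length is~$kT$.

  \medskip\emph{Correctness: Second direction.}
  Consider a letter that claims value $v$ for entry $(r,i)$, and let
  $e$ be the parity of~$r$. The letter belongs to step $r$ or $r+1$,
  and no other row of parity $e$ lists letters of these steps. So
  \emph{the letter occurs exactly once in $X_{i,e}$ and exactly once in
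    $Y_{i,e}$, both times inside the factor $w(r,i,v)$.}

  Now let $u$ be a common subsequence of length $kT$. Since every
  letter makes a claim, no letter occurs twice in~$u$. Two letters that
  claim different values for an entry $(r,i)$ appear in opposite orders
  in $X_{i,e}$ and $Y_{i,e}$, so they do not both occur in~$u$. Two
  different letters of the same test always disagree on some entry.
  Therefore $u$ has at most one letter for each of the $kT$ tests, and
  by its length it has exactly one. The claims of these letters cover
  all entries and agree with one another. They form a table that passes
  every test, so $x\in Q$.
\end{proof}

As a schematic example of the rule, let $k=2$ and suppose that entry
$(r,1)$ has just two possible values. Let the four tests of steps $r$
and $r+1$ have the letters $\{\alpha_1,\alpha_2\}$, $\{\beta\}$,
$\{\gamma_1,\gamma_2\}$, and $\{\delta\}$, where a subscript gives the
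value claimed for this entry. Row $r$ then contributes
\[
  \alpha_1\beta\gamma_1\delta\ \ \alpha_2\beta\gamma_2\delta
  \quad\text{to $X_{1,e}$}
  \qquad\text{and}\qquad
  \alpha_2\beta\gamma_2\delta\ \ \alpha_1\beta\gamma_1\delta
  \quad\text{to $Y_{1,e}$.}
\]
The consistent choices $\alpha_1\beta\gamma_1\delta$ and
$\alpha_2\beta\gamma_2\delta$ fit into both words. The inconsistent
choice $\alpha_1\beta\gamma_2\delta$ fits only into the first.

\section{Conclusion}

Both completeness theorems of~\cite{ST13} follow from explicit
constructions applied directly to a machine. For generability, a
counter that is reset on every edge keeps the semigroup small. For
\textsc{lcs}, the uniqueness of occurrences replaces all reasoning
about the order of a common subsequence.

The string construction does not depend on what the tests mean. It
uses only that each test examines a nonempty set of entries from two
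consecutive rows, and it needs four strings per column. With a single
column, the letters are the edges of a layered graph and no string
repeats a letter, which is essentially the warm-up of~\cite{ST13}. The
full theorem thus needs only one addition to that special case: a
letter that says nothing about an entry is listed under every value of
that entry.

\end{document}
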